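\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\eHL}{\epsilon_{\rm HL}}
\newcommand{\Mp}{M_{\rm pl}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\title{Exact power spectra of inflation in general covariant
Ho\v{r}ava-Lifshitz gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate exactly the scalar and tensor spectra of power-law inflation in
projectable Ho\v{r}ava-Lifshitz gravity with a local $U(1)$ symmetry, keeping the
full sixth-order dispersion relations. The result holds for any $\lambda>1$, any
slow-roll parameter $\eps<1$, any ratio of the Hubble rate $H$ to the Lifshitz
scale $M_*$, and any number of turning points. Each amplitude is an explicit series
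of Gamma functions, which we prove converges geometrically. The same formula
solves every polynomial dispersion relation. For a general slow-roll potential we
show that it gives the spectra with a relative error of second order in slow roll,
up to logarithms. The comoving curvature perturbation is in general not conserved
outside the horizon, and we find its exact growth exponent. We also give the
leading corrections for $H\ll M_*$ and $H\gg M_*$ in closed form. At order
$H^4/M_*^4$ the exact coefficients differ from those of the third-order uniform
approximation, one of them in sign.
\end{abstract}

\maketitle

\section{Introduction}

The Ho\v{r}ava-Lifshitz (HL) theory \cite{Horava} makes gravity power-counting
renormalizable by adding spatial derivatives up to sixth order, while keeping only
two time derivatives. Its extra scalar graviton can be removed by a local $U(1)$
symmetry \cite{HMT}, for any value of the kinetic coupling $\lambda$ \cite{Silva}.
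In this general covariant version, a perturbation with physical momentum $p=k/a$
has the dispersion relation
\begin{equation}\label{disp}
\Omega^2(p)=b_1p^2+b_2\frac{p^4}{M_*^2}+\frac{p^6}{M_*^4}.
\end{equation}
Huang, Wang and Wu (HWW) \cite{HWW} derived a master equation for single-field
inflation in this theory. They estimated the power spectra and indices to first
order in slow roll, using the leading order of the uniform approximation
\cite{Habib}.

The mode equation that goes with Eq.~(\ref{disp}) belongs to the trans-Planckian
problem of inflation \cite{MB}, and has been studied extensively. Exact spectra are
known when $\Omega$ is a single power of $p$ \cite{Muk,YKN,ASU}, and for the quartic
relation in de Sitter space \cite{MP}. The sixth-order relation has been treated by
matching \cite{HW}, numerically \cite{Ash}, and by the uniform approximation
\cite{YKN,Zhu1}. The most accurate analytic results that we know of are those of Zhu
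{\it et al.} \cite{Zhu2,Zhu3}. They carried the uniform approximation to third
order, with a quoted error bound of $0.15\%$, and allowed for several turning
points. Their explicit slow-roll spectra \cite{Zhu2} are expansions in $H/M_*$.
For the linear dispersion relation, the spectrum has recently been studied as a
Jost function \cite{MH,Giare}, and we shall also take that point of view.

In this paper we give the exact spectra. The idea of reading off a connection
coefficient by comparing formal series with Heaviside's exponential series is due
to Naundorf \cite{Nau}. G\'omez and Sesma \cite{GS} applied it to the Wronskian, for
polynomial potentials. Convergent series for connection coefficients of meromorphic
systems go back to Okubo and Kohno \cite{OK}. Those works need integer powers of the
independent variable. Away from de Sitter space our equation contains powers that
are in general irrational. We therefore extend the formula to arbitrary real
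exponents, and prove its convergence and validity by a direct argument.

In Sec.~II we review the theory and its linear perturbations. In Sec.~III we solve
the connection problem for any polynomial dispersion relation. The central result
is Eq.~(\ref{main}). In Sec.~IV we obtain the exact spectra, indices and
tensor-to-scalar ratio of power-law inflation, and compare them with earlier work.
In Sec.~V we pass to general slow-roll potentials, with an error estimate. Our
conclusions are in Sec.~VI, and the longer proofs are in three appendices.

\section{The General Covariant Theory and Its Perturbations}

This section collects what we need from \cite{HWW}. With unit lapse and vanishing
Newtonian prepotential, the action is
\begin{equation}
S=\int dt\,d^3x\sqrt g\,\Big\{\frac{\Mp^2}{2}\big(K_{ij}K^{ij}-\lambda K^2
-{\cal L}_V-AR\big)+\frac f2(\dot\chi-N^i\nabla_i\chi)^2-{\cal V}
+A\big[c_1\nabla^2\chi+c_2(\nabla\chi)^2\big]\Big\},
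\end{equation}
where $K_{ij}$ and $R_{ij}$ are the extrinsic and intrinsic curvatures of the
slices, $A$ is the $U(1)$ gauge field, and
\begin{align}
{\cal L}_V&=-R+\frac{2}{\Mp^2}\big(g_2R^2+g_3R_{ij}R^{ij}\big)
+\frac{4}{\Mp^4}\big(g_7R\nabla^2R+g_8\nabla_iR_{jk}\nabla^iR^{jk}\big)+\dots,
\nonumber\\
{\cal V}&=V(\chi)+\big(\tfrac12+V_1\big)(\nabla\chi)^2+V_2(\nabla^2\chi)^2
+V_4\nabla^4\chi+V_6\nabla^2\chi\,\nabla^4\chi+\dots
\end{align}
The omitted terms do not affect linear perturbations. We take $f>0$ and
$\lambda>1$. As in \cite{HWW}, we take $c_1$, $c_2$, $V_1$, $V_2$, $V_4'$, $V_6$ and
the background value $\bar A$ to be constant.

The flat background obeys
\begin{equation}\label{bg}
\tfrac32(3\lambda-1)\Mp^2H^2=\tfrac12f\dot\chi^2+V,\qquad
f(\ddot\chi+3H\dot\chi)+V'=0 .
\end{equation}
We define
\begin{equation}
\eps=-\frac{\dot H}{H^2}=\frac{f\dot\chi^2}{(3\lambda-1)\Mp^2H^2},\qquad
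\ell=\frac{2}{\lambda-1},\qquad
\gamma=\frac{c_1\dot\chi}{2\Mp^2H},
\end{equation}
and the constant
\begin{equation}
\beta_0=f+\frac{3\lambda-1}{\lambda-1}\,\frac{c_1^2}{2\Mp^2}
=f\,\frac{\eps+\ell\gamma^2}{\eps}.
\end{equation}

The scalar master equation and the tensor equation (Secs.~V and VI.B of
\cite{HWW}) both take the form
\begin{equation}\label{mode}
\ddot X+3H\dot X+\big[\Omega^2(k/a)+m^2H^2\big]X=0,
\end{equation}
where $X$ is canonically normalized. For scalars, $X=\sqrt{\beta_0}\,\delta\chi$ and
\begin{align}
\beta_0m^2H^2&=V''+\frac{\ell}{2\Mp^2}\big(c_1V'-f^2\dot\chi^2\big),\label{mass}\\
\beta_0\Omega_S^2&=\Big[1+2V_1-2\bar Ac_2-\frac{(1-\bar A)c_1^2}{2\Mp^2}\Big]p^2
+\Big[2V_2+2V_4'+\frac{(8g_2+3g_3)c_1^2}{\Mp^4}\Big]p^4
-2\Big[V_6+\frac{(8g_7-3g_8)c_1^2}{\Mp^6}\Big]p^6 .\nonumber
\end{align}
For tensors, $m=0$ and
\begin{equation}
\Omega_T^2=(1-\bar A)p^2+\frac{2g_3}{\Mp^2}p^4+\frac{4g_8}{\Mp^4}p^6 .
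\end{equation}
Ultraviolet stability requires the coefficients of $p^6$ to be positive. Each sector
is then of the form (\ref{disp}), with its own real $b_1,b_2$ and its own scale,
$M_*=M_S$ or $M_T$.

Write the scalar part of the metric as $g_{ij}=a^2(1-2\psi)\delta_{ij}$. The
constraint imposed by $A$ gives $\psi=c_1\delta\chi/(2\Mp^2)$, so the comoving
curvature perturbation is
$\cR=\psi+H\delta\chi/\dot\chi=(1+\gamma)H\delta\chi/\dot\chi$. With
$P_X=k^3|X|^2/(2\pi^2)$ evaluated in the relevant sector, we have
\begin{equation}\label{PRPT}
P_\cR=\frac{(1+\gamma)^2}{(3\lambda-1)(\eps+\ell\gamma^2)}\frac{P_X}{\Mp^2},
\qquad P_T=\frac{8P_X}{\Mp^2}.
\end{equation}
All modes are taken to be in the adiabatic vacuum as $a\to0$.

\section{Exact Solution of the Connection Problem}

In this section $\eps\in[0,1)$ and $m^2<(3-\eps)^2/4$ are constants. We allow any
real polynomial
\begin{equation}
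\Omega^2(p)=\sum_{j=2}^{2z}B_jp^j,\qquad B\equiv B_{2z}>0 .
\end{equation}
Odd powers are included, so the chiral gravitational waves of \cite{TS} are also
covered.

\subsection{Reduction to a Jost Function}

We introduce
\begin{equation}\label{tau}
\tau=\frac{\sqrt B\,p^z}{(z-\eps)H},\qquad
X=\frac{v(\tau)}{(2a^3\sqrt B\,p^z)^{1/2}},\qquad
\mu=\frac{\sqrt{(3-\eps)^2/4-m^2}}{z-\eps}.
\end{equation}
Since $\tau\propto a^{-(z-\eps)}$ and $X\propto a^{-(3-\eps)/2}\tau^{-1/2}v$,
Eq.~(\ref{mode}) becomes
\begin{equation}\label{ode}
v''+\Big[1+q(\tau)-\frac{\mu^2-\frac14}{\tau^2}\Big]v=0,\qquad
q=\frac{\Omega^2}{Bp^{2z}}-1=\sum_{j<2z}q_j\tau^{-\alpha_j}.
\end{equation}
Here the $q_j$ are constants, and $\alpha_j=(2z-j)/(z-\eps)$ lies in $(0,2)$.
Below we use only that $q$ is a finite sum of powers with $0<\alpha_j<2$, and that
$\mu>0$.

The potential $q$ can be of long range. Expand $\sqrt{1+q}-1$ binomially at large
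$\tau$, and let $w$ be the finite sum of its non-integrable terms:
\begin{equation}
w(\tau)=\sum_{0<\kappa\le1}w_\kappa\tau^{-\kappa},\qquad
\Phi(\tau)=\sum_{\kappa<1}\frac{w_\kappa\tau^{1-\kappa}}{1-\kappa}+w_1\ln\tau .
\end{equation}
Then $\Phi'=w$, and $\tilde q\equiv q-2w-w^2$ contains only powers that decay faster
than $1/\tau$. The vacuum mode $v$ and the regular solution $u$ are defined by
\begin{equation}
v\simeq e^{i(\tau+\Phi)}\quad(\tau\to\infty),\qquad
u\simeq\tau^{\mu+1/2}\quad(\tau\to0).
\end{equation}
Their Wronskian $D=vu'-v'u$ is the Jost function. It does not vanish, because $u$ is
real and $v$ is not a multiple of a real solution. Integrating $(v/u)'=-D/u^2$ gives
$v\simeq(D/2\mu)\tau^{1/2-\mu}$ as $\tau\to0$. The late-time spectrum is therefore
\begin{equation}\label{PX}
P_X=\frac{p^{3-z}}{4\pi^2\sqrt B}\,\frac{|D|^2}{4\mu^2}\,\tau^{1-2\mu}.
\end{equation}
Here and below, ``late-time'' means that relative corrections which vanish as
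$\tau\to0$ are dropped.

\subsection{A Convergent Series for the Jost Function}

Put $u=e^{-i\Phi}F$ and $v=e^{i(\tau+\Phi)}G$. Equation (\ref{ode}) gives
\begin{align}
E_1(F)&\equiv F''-2iwF'+\Big(1+q-iw'-w^2-\frac{\mu^2-\frac14}{\tau^2}\Big)F=0,
\label{EF}\\
E_2(G)&\equiv G''+2i(1+w)G'+\Big(iw'+\tilde q-\frac{\mu^2-\frac14}{\tau^2}\Big)G=0.
\label{EG}
\end{align}
These equations fix recursively the coefficients of two series with real exponents
$\sigma,\rho\ge0$,
\begin{equation}\label{series}
F=\sum_\sigma F_\sigma\tau^{\sigma_0+\sigma},\qquad
G\sim\sum_\rho G_\rho\tau^{-\rho},\qquad F_0=G_0=1,\qquad
\sigma_0=\mu+\tfrac12+iw_1 .
\end{equation}
The first series converges for all $\tau$, while the second diverges in general. The
Wronskian relation reads
\begin{equation}\label{W}
\cW[G,F]\equiv GF'-G'F-i(1+2w)GF=De^{-i\tau}.
\end{equation}

The rule for $D$ is to multiply out the two series in $\cW$, keep only the powers
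$\tau^s$ with $0\le{\rm Re}\,s<1$, and replace each of them by
$e^{i\pi s/2}\Gamma(s+1)$. To state this precisely, let
\begin{equation}
\Lambda(s)=\begin{cases}e^{i\pi s/2}\,\Gamma(s+1),&0\le{\rm Re}\,s<1,\\
0,&\text{otherwise}.\end{cases}
\end{equation}
{\em For all $q_j$, all $\alpha_j\in(0,2)$ and all $\mu>0$,}
\begin{equation}\label{main}
\boxed{\;D=\sum_{\rho}\sum_\sigma F_\sigma G_\rho\Big[(\sigma_0+\sigma+\rho)\Lambda(s-1)
-i\Lambda(s)-2i\sum_\kappa w_\kappa\Lambda(s-\kappa)\Big],\quad
s=\sigma_0+\sigma-\rho.\;}
\end{equation}
{\em The series converges absolutely. The terms with $\rho\le n$ are finite in
number, and their sum differs from $D$ by $O(\vartheta^{\,n})$ for every
$\vartheta>1/2$.} The proof is given in Appendix A. It makes no assumption about
turning points, or about the sign of $\Omega^2$ at finite $p$.

As a simple illustration, take $q=0$ and $\mu=3/2$. Then $G=1+i/\tau$ and
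$F=\tau^2+O(\tau^4)$. Only the pair $(\sigma,\rho)=(0,1)$ contributes, and $D=3i$.
This agrees with $v=e^{i\tau}(1+i/\tau)$.

\subsection{The Sixth-Order Dispersion Relation}

For Eq.~(\ref{disp}) we have $z=3$, $\tau=p^3/[(3-\eps)HM_*^2]$, and
\begin{equation}\label{x}
q=b_2x\,\tau^{-\alpha}+b_1x^2\tau^{-2\alpha},\qquad
\alpha=\frac{2}{3-\eps},\qquad x=\frac{M_*^2}{p^2}\,\tau^\alpha .
\end{equation}
The parameter $x$ is constant in time and proportional to $k^{\alpha\eps}$. It
equals $[M_*/((3-\eps)H)]^{2/3}$, with $H$ evaluated at $\tau=1$.

Since $2/3\le\alpha<1$, we find $\sigma_0=\mu+1/2$, $w=\xi_1\tau^{-\alpha}$ and
$\tilde q=\xi_2\tau^{-2\alpha}$, where $\xi_1=b_2x/2$ and $\xi_2=(b_1-b_2^2/4)x^2$.
The coefficients in Eq.~(\ref{main}) follow from
\begin{align}
\sigma(\sigma+2\mu)F_\sigma&=-F_{\sigma-2}-2\xi_1F_{\sigma-2+\alpha}
-\xi_2F_{\sigma-2+2\alpha}+i\xi_1(2\sigma+2\mu-1+\alpha)F_{\sigma-1+\alpha},
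\nonumber\\
2i\rho\,G_\rho&=\big[(\rho-\tfrac12)^2-\mu^2\big]G_{\rho-1}
-i\xi_1(2\rho-\alpha)G_{\rho-\alpha}+\xi_2G_{\rho+1-2\alpha}.\label{rec}
\end{align}
A coefficient is zero unless its index is a sum of the shifts that occur in its
recurrence.

These coefficients are polynomials in $x$, and the bounds of Appendix A are locally
uniform in complex $x$. Hence {\em $D$ is an entire function of $x$}. Its Taylor
series is the high-energy expansion in $(M_*/H)^{2/3}$, which therefore converges
for every $H>0$.

\section{Power Spectra and Indices of Power-Law Inflation}

For $V\propto e^{-\varkappa\chi}$, Eq.~(\ref{bg}) has the power-law solution
\begin{equation}
\eps=\frac{(3\lambda-1)\Mp^2\varkappa^2}{4f},\qquad
\dot\chi=\frac{2\eps H}{\varkappa},\qquad
V'=-f(3-\eps)H\dot\chi,\qquad V''=2f\eps(3-\eps)H^2 .
\end{equation}
We assume $0<\eps<1$. The parameter $\gamma$ is constant, and we exclude the value
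$\gamma=-1$, at which $\cR$ vanishes identically. In each sector we define
\begin{equation}\label{Xi}
\Xi=-\alpha\,\frac{\partial\ln|D|^2}{\partial\ln x}.
\end{equation}
It can be obtained by differentiating Eq.~(\ref{main}) term by term.

\subsection{Scalar Perturbations}

Using $\ell f\dot\chi^2/(2\Mp^2)=(3+\ell)\eps H^2$, we find from Eq.~(\ref{mass})
that $m^2$ is exactly constant:
\begin{equation}\label{m2}
m^2=\frac{\eps\,[\eps(3-2\eps)-\ell\eps-\ell(3-\eps)\gamma]}{\eps+\ell\gamma^2}.
\end{equation}
Substitution into Eq.~(\ref{tau}) gives a sum of squares,
\begin{equation}\label{muS}
\mu_S^2=\frac{9\eps(1-\eps)^2+\ell\,[2\eps+(3-\eps)\gamma]^2}
{4(3-\eps)^2(\eps+\ell\gamma^2)}>0 .
\end{equation}
Thus Sec.~III applies for all $\lambda>1$ and all $c_1$. From Eqs.~(\ref{PRPT}) and
(\ref{PX}), the exact late-time spectrum is
\begin{equation}\label{PR}
P_\cR=\frac{(1+\gamma)^2}{(3\lambda-1)(\eps+\ell\gamma^2)}\,
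\frac{M_S^2}{16\pi^2\Mp^2}\,\frac{|D_S|^2}{\mu_S^2}\,\tau_S^{1-2\mu_S},\qquad
\tau_S=\frac{k^3}{(3-\eps)a^3HM_S^2}.
\end{equation}
Its index at a fixed time is
\begin{equation}\label{nR}
n_\cR-1=3-6\mu_S-\eps\,\Xi_S .
\end{equation}

Equation (\ref{PR}) shows that outside the horizon
\begin{equation}\label{growth}
\cR\propto a^{\Delta},\qquad \Delta=(3-\eps)\big(\mu_S-\tfrac12\big).
\end{equation}
Therefore {\em $\cR$ is conserved if and only if
$\ell[\eps+(3-\eps)\gamma]=\eps(3-2\eps)$}. For example, when $c_1=0$ and both
$\eps$ and $\ell\eps$ are small, $\Delta\simeq(5-3\lambda)\eps/[3(\lambda-1)]$.

This corrects the conclusion of Sec.~IV.D of \cite{HWW} that $\cR$ is constant.
There the divergence of the shift was dropped as a gradient term. However, the
momentum constraint gives
\begin{equation}
(\lambda-1)\,\partial_iN^i=f\dot\chi\,\delta\chi/\Mp^2-(3\lambda-1)\dot\psi ,
\end{equation}
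which is not suppressed by $k/(aH)$. In the projectable theory without the $U(1)$
symmetry, non-conservation is known and is tied to the extra scalar mode
\cite{KUY,ASU}. Here it occurs with a single scalar degree of freedom.

\subsection{Tensor Perturbations}

For tensors $m=0$, so $\mu=1/2$ for every $\eps$. The exact spectrum and index are
\begin{equation}\label{PT}
P_T=\frac{2M_T^2}{\pi^2\Mp^2}\,|D_T|^2,\qquad n_T=-\eps\,\Xi_T .
\end{equation}
The tensor-to-scalar ratio is
\begin{equation}\label{r}
r=\frac{32\mu_S^2(3\lambda-1)(\eps+\ell\gamma^2)}{(1+\gamma)^2}\,
\frac{M_T^2|D_T|^2}{M_S^2|D_S|^2}\,\tau_S^{2\mu_S-1}.
\end{equation}

To compare with earlier work, we consider the two limits of $\eHL=H^2/M_*^2$ at
$\mu=1/2$. The expansions also give the scalar amplitude at leading order in slow
roll. They are derived in Appendix B.

\subsubsection{$\eHL\ll1$}

In this limit $x$ is large, and an asymptotic expansion is more convenient than
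Eq.~(\ref{main}). For $\eps=0$, $b_1=1$ and $b_2>-\sqrt3$ (positive group velocity),
\begin{equation}\label{IR}
P_X=\frac{H^2}{4\pi^2}\Big[1-\frac54b_2\,\eHL
+\Big(\frac74+\frac{21}{32}b_2^2\Big)\eHL^2+O(\eHL^3)\Big].
\end{equation}
The terms containing $b_2$ are already implied by the exact quartic solution
\cite{MP}. The term $7/4$ comes from $p^6$. The table compares the coefficients in
the bracket with those of Eq.~(D.1) of \cite{HWW} and Eq.~(4.11) of \cite{Zhu2}.
\begin{center}
\begin{tabular}{l|ccc}
\hline
 & $\quad b_2\eHL\quad$ & $\quad b_2^2\eHL^2\quad$ & $\quad\eHL^2\quad$\\
\hline
first-order uniform approximation \cite{HWW} & $-2.25$ & $+10.76$ & $-5.06$\\
third-order uniform approximation \cite{Zhu2} & $-1.256$ & $-2.13$ & $+4.90$\\
exact & $-5/4$ & $+21/32$ & $+7/4$\\
\hline
\end{tabular}
\end{center}
The third-order approximation reproduces the first correction well. Neither
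approximation reproduces the order at which the sixth-order operator first enters.

\subsubsection{$\eHL\gg1$}

For any $\eps\in[0,1)$,
\begin{equation}\label{UV}
\ln|D|^2=-2^{\alpha-1}\Gamma(1-\alpha)\cos\frac{\pi\alpha}{2}\,b_2x
-\cos(\pi\alpha)\big[2^{2\alpha-1}\Gamma(1-2\alpha)\,b_1+I_\alpha b_2^2\big]x^2
+O(x^3),
\end{equation}
where
\begin{equation}\label{I}
I_\alpha=2^{2\alpha-3}\Big[\frac{\Gamma(2-2\alpha)\Gamma(1-\alpha)\Gamma(2\alpha-1)}
{\Gamma(\alpha)}-\frac{2\Gamma(2-2\alpha)}{1-\alpha}
+\frac{\Gamma(1-\alpha)^2}{2}\Big].
\end{equation}
As a check, let $b_1=0$ and $\alpha\to1$. Then $I_\alpha\to\pi^2/24$, and
Eq.~(\ref{UV}) agrees with the Coulomb value
$|D|^2=(1-e^{-\pi b_2x})/(\pi b_2x)$.

In de Sitter space $x=(9\eHL)^{-1/3}$, and Eq.~(\ref{UV}) becomes
\begin{equation}
P_X\approx\frac{M_*^2}{4\pi^2}
\exp\big[-1.063\,b_2x+(0.416\,b_2^2-2.559\,b_1)x^2+O(x^3)\big].
\end{equation}
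The limit $x=0$ is Mukohyama's spectrum \cite{Muk}. The estimate in \cite{HWW} has
an extra factor $8e^{-5/2}\approx0.66$, and has $0.794$ in place of $1.063$.
Moreover $\Xi=O(x)$ in this regime, whereas the leading term of Eq.~(\ref{IR})
corresponds to $\Xi=2$. The value $n_T=-2\eps$ given in \cite{HWW} is thus the
low-energy limit of Eq.~(\ref{PT}). That equation joins it to the known
high-energy value $n_T=0$ \cite{Muk,YKN,ASU}.

\section{General Slow-Roll Potentials}

For a general potential, $\eps$ and $m^2$ depend on $N=\ln a$. As in the method of
Stewart and Lyth \cite{SL}, we compare with the problem in which they are frozen at
horizon crossing. We assume that for all $N$
\begin{equation}\label{hyp}
0\le\eps\le\eps_0<1,\qquad
0<\nu_0^2\le\nu^2\equiv\frac{(3-\eps)^2}{4}-m^2\le\nu_1^2,\qquad
\Big|\frac{d\eps}{dN}\Big|+\Big|\frac{dm^2}{dN}\Big|\le\delta .
\end{equation}
In slow roll, $\delta$ is one order higher than $\eps$ and $m^2$. A slow-roll phase
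of finite length is covered by continuing $\eps$ and $m^2$ as constants outside it,
which also specifies the vacuum.

For small $\delta$, Eq.~(\ref{mode}) with $k=0$ has a solution
$\exp\int\Delta\,dN$, where
\begin{equation}\label{ric}
\frac{d\Delta}{dN}+\Delta^2+(3-\eps)\Delta+m^2=0,\qquad
\Delta=\nu-\frac{3-\eps}{2}+O(\delta).
\end{equation}
For tensors $\Delta=0$. Let $N_k$ be a time at which $\Omega(k/a)=H$, and evaluate
$\alpha$, $\mu$, $\tau$ and $x$ there by Eqs.~(\ref{tau}) and (\ref{x}). In
Appendix C we prove that {\em the late-time spectrum is}
\begin{equation}\label{slow}
P_X=\frac{M_*^2}{16\pi^2}\Big[\frac{|D|^2}{\mu^2}\,\tau^{1-2\mu}\Big]_{N_k}
\exp\Big(2\int_{N_k}^N\Delta\,dN\Big)\Big[1+O\big(\delta|\ln\delta|^3\big)\Big],
\end{equation}
{\em with $D$ given by Eq.~(\ref{main}). If $b_1,b_2\ge0$, the implied constant
depends only on $\eps_0,\nu_0,\nu_1$, so the estimate is uniform in $H/M_*$.} For
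other signs the constant may also depend on $b_1$, $b_2$ and $H(N_k)/M_*$.

The same frozen problem serves for all $k$ in an interval of $\ln k$ of fixed
length. The mean slopes of $\ln P_\cR$ and $\ln P_T$ over that interval are therefore
those given by Eqs.~(\ref{nR}) and (\ref{PT}), with the same error and with $\mu_S$
computed from Eqs.~(\ref{mass}) and (\ref{tau}).

At leading order in slow roll, $3-6\mu_S\simeq2m^2/3$ and $V'\simeq-3fH\dot\chi$.
With $\eta=V''/(3fH^2)$ we obtain
\begin{equation}\label{ind}
n_\cR-1\simeq\frac{2\eps\,[\eta-\eps-\ell(\gamma+\eps/3)]}{\eps+\ell\gamma^2}
-\eps\,\Xi_S,\qquad n_T\simeq-\eps\,\Xi_T ,
\end{equation}
where $\Xi$ may now be evaluated at $\alpha=2/3$ and $\mu=1/2$. Unlike the indices
of \cite{HWW}, both depend on the high-order couplings and on $H/M_*$ already at
this order.

\section{Conclusions}

We have obtained the spectrum of a field with an arbitrary polynomial dispersion
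relation on any power-law inflationary background, as the geometrically convergent
series (\ref{main}). In the projectable general covariant HL theory this gives the
exact spectra, indices and ratio, Eqs.~(\ref{PR})--(\ref{r}). For general slow-roll
potentials it gives Eq.~(\ref{slow}), whose error vanishes in the slow-roll limit.
By contrast, the error of a uniform approximation of fixed order remains finite in
that limit.

The results concern linear perturbations, with the couplings of Sec.~II held
constant. Since $\cR$ evolves outside the horizon, Eqs.~(\ref{PR}) and (\ref{r})
refer to a given time during inflation. To compare the amplitude or $r$ with
observations, one must also follow $\cR$ through reheating. We have not done this
here.

\section*{Appendix A: Proof of the Series for the Jost Function}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

We evaluate Eq.~(\ref{W}) at $\tau=iy$ with $y\to+\infty$. In this appendix the
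$q_j$ may be complex, and $C$ denotes constants that can change from line to line.

{\em 1. Continuation to the imaginary axis.} Let $S=\tau+\Phi$ and
$v=S'^{-1/2}e^{iS}\hat G$. By variation of constants \cite{Olver}, Eq.~(\ref{ode})
follows from
\begin{equation}
\hat G(\tau)=1+\int_\tau^\infty\frac{1-e^{2i[S(t)-S(\tau)]}}{2iS'(t)}\,
{\cal E}(t)\hat G(t)\,dt,\qquad
{\cal E}=\tilde q-\frac{\mu^2-\frac14}{\tau^2}+S'^{1/2}(S'^{-1/2})'' .
\end{equation}
Here ${\cal E}=O(|\tau|^{-1-c})$ for some $c>0$.

Take $|\tau|$ large with $0\le\arg\tau\le\pi/2$, and integrate along
$\arg(t-\tau)=\pi/4$. Since $S'\to1$, the exponential has modulus at most one. The
equation is then a contraction on bounded holomorphic functions, locally uniformly
in the $q_j$. Its solution continues the vacuum mode to the quadrant, with $G\to1$
and $G'\to0$.

On the ray $\tau=iy$, the logarithmic derivative of $|v|^{-2}$ tends to $2$. From
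$(u/v)'=D/v^2$ we get $u,u'=O(1/|v|)$, and hence
\begin{equation}\label{A0}
F(iy),\;F'(iy)=O(e^y).
\end{equation}

{\em 2. Bounds on the coefficients.} Fix $a_0$ with $1<a_0<\sqrt2$. We claim that
\begin{equation}\label{A1}
|F_\sigma|\le\frac{C\,a_0^\sigma}{\Gamma(\sigma+1)},\qquad
|G_\rho|\le C\Big(\frac{a_0}{2}\Big)^\rho\Gamma(\rho+1).
\end{equation}
Equations (\ref{EF}) and (\ref{EG}) give recurrences of the form
\begin{align}
\sigma(\sigma+2\mu)F_\sigma&=-F_{\sigma-2}+\sum_{0<c<2}O(1)F_{\sigma-c}
+\sum_{0<c<1}O(\sigma)F_{\sigma-c},\nonumber\\
2i\rho\,G_\rho&=\big[(\rho-\tfrac12)^2-\mu^2\big]G_{\rho-1}
+\sum_{0<c\le1}O(\rho)\,G_{\rho-c}.
\end{align}
Each sum runs over a fixed finite set of shifts $c$. The indices are sums of these
shifts, so the number of indices below $n$ grows at most polynomially in $n$.

Assume Eq.~(\ref{A1}) for all smaller indices, and use
$\Gamma(\sigma+1)/\Gamma(\sigma+1-c)\sim\sigma^c$. The recurrences then return
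Eq.~(\ref{A1}) with the extra factors $a_0^{-2}+o(1)$ and $a_0^{-1}+o(1)$,
respectively. These are less than one beyond some index. Choosing $C$ to cover the
finitely many earlier indices completes the induction.

{\em 3. Convergence and periodicity.} Insert the two series into $\cW$. Each pair
$(\sigma,\rho)$ produces finitely many monomials $\tau^s$, with
$s=\sigma_0+\sigma-\rho-\kappa$ and $0\le\kappa\le1$. Their coefficients are at most
$C(1+\sigma+\rho)|F_\sigma G_\rho|$ in modulus.

If ${\rm Re}\,s$ lies in a bounded interval, then $\sigma-\rho$ is bounded. By
Eq.~(\ref{A1}), the coefficients are then at most $C(1+\rho)^C(a_0^2/2)^\rho$. Since
$a_0$ can be taken arbitrarily close to one, this proves the absolute convergence
and the rate stated after Eq.~(\ref{main}).

Let $W_s$ be the total coefficient of $\tau^s$. For any two functions, direct
differentiation gives
\begin{equation}
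\cW[G,F]'+i\,\cW[G,F]=G\,E_1(F)-F\,E_2(G).
\end{equation}
Apply this to each pair of monomials, and sum the coefficients of a fixed power. The
sums converge absolutely by the estimate just given. On the right, the first term
sums to zero at each fixed $\rho$, and the second at each fixed $\sigma$. Hence
$(s+1)W_{s+1}+iW_s=0$. For ${\rm Re}\,s\ge0$ this says that
\begin{equation}
d_s\equiv e^{i\pi s/2}\Gamma(s+1)W_s\quad\text{obeys}\quad d_{s+1}=d_s .
\end{equation}
The right-hand side of Eq.~(\ref{main}) is
$\hat D=\sum_{0\le{\rm Re}\,s<1}d_s$. It remains to show that $\hat D=D$.

{\em 4. Two truncations.} The function $\phi(\sigma)=(2y)^\sigma/\Gamma(\sigma+1)$
is log-concave. For large $y$ its maximum is at a point $\rho_*\in(2y-1,2y)$. At
$\tau=iy$, let $\Sigma_1$ be the sum of all monomials with ${\rm Re}\,s\ge0$. Let
$\Sigma_2$ be the sum of all monomials with $\rho\le\rho_*$, which converges
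absolutely. By Eq.~(\ref{A1}), each monomial is bounded by
\begin{equation}
C(1+\sigma+\rho)\,y^{\mu+1/2}\,a_0^{\sigma+\rho}\,2^{-\sigma}\,
\frac{\phi(\sigma)}{\phi(\rho)} .
\end{equation}

A monomial that occurs only in $\Sigma_2$ has $\rho\le\rho_*$ and $\sigma<\rho+1$.
Then $\phi(\sigma)/\phi(\rho)\le Cy$ and $a_0^{\sigma+\rho}2^{-\sigma}\le a_0^{2y}$.
These monomials contribute $O(y^Ca_0^{2y})=o(e^y)$.

A monomial that occurs only in $\Sigma_1$ has $\rho_*<\rho\le\sigma+\mu+1/2$. Then
$\phi(\sigma)/\phi(\rho)\le C(1+\sigma)^C$ and
$a_0^{\sigma+\rho}2^{-\sigma}\le C(a_0^2/2)^\sigma$. These monomials contribute
$O(y^{\mu+1/2})$. Thus $\Sigma_1$ also converges absolutely, and
\begin{equation}\label{A2}
\Sigma_1-\Sigma_2=o(e^y).
\end{equation}

{\em 5. Their limits.} By periodicity,
\begin{equation}
e^{-y}\Sigma_1=\sum_{0\le{\rm Re}\,s<1}d_s\,e^{-y}\sum_{n=0}^\infty
\frac{y^{s+n}}{\Gamma(s+n+1)}
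=\sum_{0\le{\rm Re}\,s<1}d_s\,\frac{y^se^{-y}+\int_0^yt^se^{-t}dt}{\Gamma(s+1)} .
\end{equation}
All the exponents $s$ have the same imaginary part, so the last fraction tends to
one uniformly in $s$. Hence $e^{-y}\Sigma_1\to\hat D$.

On the other hand, $\Sigma_2=\cW[G_*,F]$, where
$G_*=\sum_{\rho\le\rho_*}G_\rho\tau^{-\rho}$ is differentiated term by term. For
$0<\rho\le2y$,
\begin{equation}
|G_\rho|\,y^{-\rho}\le Ca_0^\rho\,\Gamma(\rho+1)\rho^{-\rho}
\le C(1+\rho)(a_0/e)^\rho .
\end{equation}
Dominated convergence gives $G_*\to1$ and $G_*'\to0$. By step 1 and
Eqs.~(\ref{W}) and (\ref{A0}),
\begin{equation}
\Sigma_2-De^y=\cW[G_*-G,F]=o(e^y).
\end{equation}
Together with Eq.~(\ref{A2}), this yields $\hat D=D$.

\section*{Appendix B: The Two Limiting Expansions}
\renewcommand{\theequation}{B.\arabic{equation}}\setcounter{equation}{0}

{\em 1. Small $\eHL$.} Let $y=p/H$. The vacuum mode is proportional to a solution of
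\begin{equation}\label{B1}
\varphi''-\frac2y\varphi'+\big(1+b_2\eHL y^2+\eHL^2y^4\big)\varphi=0,\qquad
\varphi=1+\frac{y^2}{2}+\frac{iK}{3}y^3+\dots
\end{equation}
The conserved Wronskian is $y^{-2}{\rm Im}(\bar\varphi\varphi')={\rm Re}\,K$.
Canonical normalization then gives $P_X=H^2/(4\pi^2{\rm Re}\,K)$.

Put $s=-iy$ and $\varphi=e^{-s}Q(s)$. Then
${\cal D}Q=(-b_2\eHL s^2+\eHL^2s^4)Q$, where
${\cal D}s^n=n(n-3)s^{n-2}-2(n-1)s^{n-1}$. Through second order this is solved by
$Q=1+s+\eHL Q_1+\eHL^2Q_2$, with
\begin{align}
Q_1&=b_2\Big(\frac{5s^3}{12}+\frac{s^4}{6}\Big),\nonumber\\
Q_2&=b_2^2\Big[\frac{29(s^3+s^4)}{96}+\frac{29s^5}{160}+\frac{29s^6}{360}
+\frac{s^7}{72}\Big]-\frac{7(s^3+s^4)}{12}-\frac{7s^5}{20}-\frac{s^6}{10}.
\end{align}
This approximate solution $\varphi_{\rm ap}$ has
\begin{equation}\label{B2}
K_{\rm ap}=1+\frac54b_2\eHL+\Big(\frac{29}{32}b_2^2-\frac74\Big)\eHL^2 .
\end{equation}

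To bound the remainder, take the ray $y=te^{i\theta}$ with $0<\theta<\pi/6$. Since
$\tau=\eHL y^3/3$, the vacuum mode decays exponentially on it by Appendix A. The
function $\Psi=\varphi/y$ obeys $\Psi_{tt}-2\Psi/t^2+{\cal U}\Psi=0$, where
\begin{equation}
{\rm Im}\,{\cal U}=\sin2\theta+b_2\,\eHL t^2\sin4\theta+\eHL^2t^4\sin6\theta .
\end{equation}
For $b_2>-\sqrt3$ we can fix $\theta$ so small that ${\rm Im}\,{\cal U}\ge c>0$ for
all $t$ and $\eHL$.

The function $\Psi_{\rm ap}=\varphi_{\rm ap}/y$ leaves a residual $R$ with
$|R|\le C\eHL^3\,t(1+t)^Ce^{-t\sin\theta}$. The difference
$d=\Psi-\Psi_{\rm ap}$ is $O(t^2)$ at the origin. Multiply its equation by $\bar d$,
integrate, and take the imaginary part. This gives $c\|d\|\le\|R\|=O(\eHL^3)$ in
$L^2(0,\infty)$. Green's identity then gives
\begin{equation}
|K-K_{\rm ap}|=\Big|\int_0^\infty(\Psi_{\rm ap}+d)R\,dt\Big|=O(\eHL^3).
\end{equation}
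Taking the reciprocal of Eq.~(\ref{B2}) proves Eq.~(\ref{IR}).

{\em 2. Large $\eHL$.} For $\mu=1/2$ we have $D=G(0)$. On the ray $\tau=iy$, put
$\hat x=xe^{-i\pi\alpha/2}$ and $d\ln v/dy=-1-\varrho$. By Appendix A, $G$ is
holomorphic in $x$ and tends to one at infinity, locally uniformly in $x$. Hence,
order by order in $\hat x$,
\begin{equation}
\varrho(y)=\int_y^\infty e^{2(y-t)}\big[b_2\hat xt^{-\alpha}
+b_1\hat x^2t^{-2\alpha}-\varrho^2\big]dt,\qquad
\ln D=\int_0^\infty\big(\varrho-\tfrac12b_2\hat xy^{-\alpha}\big)dy .
\end{equation}
At first order $\varrho=b_2\hat x\varpi$, with
$\varpi=\int_y^\infty e^{2(y-t)}t^{-\alpha}dt$. Since $\varpi'=2\varpi-y^{-\alpha}$,
the first-order term of $\ln D$ is
$-b_2\hat x\,\varpi(0)/2=-2^{\alpha-2}\Gamma(1-\alpha)\,b_2\hat x$.

Exchanging the order of integration, we find the second-order term
\begin{equation}
\frac{\hat x^2}{2}\int_0^\infty(1-e^{-2t})\big(b_1t^{-2\alpha}-b_2^2\varpi^2\big)dt
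=-\frac{\hat x^2}{2}\big[2^{2\alpha-1}\Gamma(1-2\alpha)b_1+I_\alpha b_2^2\big],
\end{equation}
where
\begin{equation}
I_\alpha=\frac12\int_0^\infty dt\int_0^tdt'\,(tt')^{-\alpha}e^{-2t}
\big(e^{2t'}-2+e^{-2t'}\big).
\end{equation}
The first two terms are evaluated with the variable $t'/t$, and the third by
symmetry in $t$ and $t'$. They give the three terms of Eq.~(\ref{I}). Taking twice
the real part of $\ln D$ gives Eq.~(\ref{UV}).

\section*{Appendix C: The Slow-Roll Error Estimate}
\renewcommand{\theequation}{C.\arabic{equation}}\setcounter{equation}{0}

We set $N_k=0$. In this appendix a prime denotes $d/dN$.

{\em 1. Reduction to an adiabatic invariant.} The function $\zeta=\Delta+(3-\eps)/2$
must obey $\zeta'=\nu^2-\zeta^2-\eps'/2$. By Eq.~(\ref{hyp}), the strip
$|\zeta-\nu|\le C\delta$ is forward invariant for a suitable $C$ and small $\delta$.
A limit of solutions started in it at earlier and earlier times gives a solution for
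all $N$, with $\zeta=\nu+O(\delta)$ and $\zeta'=O(\delta)$. This proves
Eq.~(\ref{ric}).

Write $X=Y\exp\int_0^N\Delta\,dN$, $Z=\exp\int_0^N\zeta\,dN$ and
$\omega^2=\Omega^2/H^2$. Then $(Z^2Y')'+Z^2\omega^2Y=0$. Let $u$ be the real solution
with $u\to0$ and $Z^2u'\to-1$ as $N\to\infty$. Where $\omega^2>0$, define $J$ and
$\theta$ by
\begin{equation}
Zu=\sqrt{J/\omega}\,\sin\theta,\qquad Zu'=\sqrt{J\omega}\,\cos\theta .
\end{equation}
In the far past the vacuum has $Y'\simeq-i\omega Y$ and
$|Y|^2\simeq1/[2(a^3H)_0Z^2\omega]$. Evaluating the constant $Z^2(uY'-Yu')$ at both
ends gives
\begin{equation}\label{C0}
|Y(\infty)|^2=\frac{J(-\infty)}{2(a^3H)_0}.
\end{equation}
It therefore suffices to compare $\ln J(-\infty)$ with its value in the frozen
problem, which has $\eps=\eps(0)$, $\zeta=\nu(0)$, and the same $a$ and $H$ at $N=0$.

Let $[\![\,\cdot\,]\!]$ denote the difference between the two problems. By
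Eq.~(\ref{hyp}),
\begin{equation}\label{C1}
[\![\zeta]\!],\;[\![\eps]\!]=O\big(\delta(1+|N|)\big),\qquad
[\![\ln H]\!]=O(\delta N^2).
\end{equation}
In both problems $\omega^2=(H(0)/H)^2\sum_{j=1}^3C_je^{-2jN}$, with the same $C_j$,
and $\sum_jC_j=1$. When $b_1,b_2\ge0$, all the $C_j$ are nonnegative. Then
$1-\eps_0\le-\omega'/\omega\le3$ and $(\ln\Omega)''$ is bounded, independently of
the $C_j$. The estimates below use only these bounds and the size of $\omega(0)$,
which gives the stated uniformity. They also hold if $k$ is changed by a bounded
factor. For other signs we fix the $C_j$ and take $N_0$ below large enough.

{\em 2. Late times.} Fix a large $N_0$, independent of $\delta$, and let $N\ge-N_0$.
The functions $U=Z^2u$ and $\Pi=-Z^2u'$ obey
\begin{equation}
U(N)=\int_N^\infty\frac{Z^2(N)}{Z^2(N_1)}\,\Pi(N_1)\,dN_1,\qquad
\Pi(N)=1-\int_N^\infty\omega^2U\,dN_1 .
\end{equation}
We have $|\omega^2|\le Ce^{-2(1-\eps_0)N}$ and $\zeta\ge\nu_0/2$. Eliminating $U$
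thus gives a Volterra equation for $\Pi$ whose kernel is at most $Ce^{-cN_1}$, for
some $c>0$. By Eq.~(\ref{C1}), the kernels of the two problems differ by at most
$C\delta e^{-cN_1}$, after decreasing $c$. Gronwall's inequality gives
$[\![U]\!],[\![\Pi]\!]=O(\delta)$ at $N=-N_0$.

The vector $(U,\Pi)$ is bounded away from zero there, because a bounded linear
evolution carries it to a fixed later time at which $\Pi\ge1/2$. Hence
$[\![\theta]\!]$ and $[\![\ln J]\!]$ are $O(\delta)$ at $N=-N_0$.

{\em 3. Early times.} For $N\le-N_0$, put $\kappa=\zeta+\omega'/(2\omega)$ and
$h=\kappa/\omega$. We choose $N_0$ so that in this range $|h|\le1/2$ and
$-\omega'/\omega\ge1-\eps_0$. The equation for $u$ becomes
\begin{equation}
\theta'=\omega+\kappa\sin2\theta,\qquad(\ln J)'=-2\kappa\cos2\theta .
\end{equation}
For $\tilde\theta=\theta+\frac12h\cos2\theta$ and $j=\ln J+h\sin2\theta$, we find
\begin{equation}\label{C2}
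\tilde\theta'=\omega+\tfrac12h'\cos2\theta-h\kappa\sin^22\theta,\qquad
j'=h'\sin2\theta+h\kappa\sin4\theta .
\end{equation}
The coefficients $h$, $h'$ and $h\kappa$ are $O(1/\omega)$, and so are integrable.

Let $L=N_0+|\ln\delta|/(1-\eps_0)$. The range $N<-L$ changes $j$ by $O(\delta)$ in
either problem. For $-L\le N\le-N_0$, Eq.~(\ref{C1}) and $\zeta',\eps'=O(\delta)$
give
\begin{equation}
[\![\omega]\!]=O(\delta L^2\omega),\qquad
[\![h]\!],\;[\![h']\!],\;[\![h\kappa]\!]=O(\delta L^2/\omega).
\end{equation}
We also have $|[\![\theta]\!]|\le2|[\![\tilde\theta]\!]|+|[\![h]\!]|$ and
$\int_N^{-N_0}\omega\,dN\le C\omega(N)$. Gronwall's inequality, applied to the first
of Eqs.~(\ref{C2}), then gives $[\![\theta]\!]=O(\delta L^2\omega)$. The second
gives $[\![j']\!]=O(\delta L^2)$. Integrating over this range, we obtain
\begin{equation}
[\![\ln J(-\infty)]\!]=O(\delta L^3).
\end{equation}
The frozen problem is solved exactly by Eq.~(\ref{PX}). Equation (\ref{C0})
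therefore yields Eq.~(\ref{slow}).

\end{document}
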